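\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\CP{\mathcal{CP}}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Interlevel persistence with dense period group]{Interlevel persistence for Morse--Novikov and Floer theory with dense period group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Usher's abstract theory of interlevel persistence has basis, duality, decomposition and comparison theorems when the period group $\Gamma<\R$ is discrete. We treat arbitrary finitely generated $\Gamma$. Poincar\'e duality for the lengths of the essential bars, in Novikov and in Hamiltonian Floer theory, holds without change, as does the isomorphism with the homology of interlevel sets. Doubly-orthogonal bases exist up to a multiplier of arbitrarily small width, and the interlevel persistence module is at interleaving distance zero from the sum of blocks prescribed by the barcode. Examples show that these last two statements cannot be made exact.
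\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A closed one-form on a closed manifold $X$ has a primitive $\tilde f\co\tilde X\to\R$ on a cover whose deck group is the group of periods $\Gamma<\R$. Interlevel persistence studies the homology of the sets $\tilde f^{-1}([a,b])$ as the interval varies. When $\Gamma$ is discrete, $\tilde f$ is proper, and for Morse $\tilde f$ this homology is described by a barcode together with the torsion in $H_*(\tilde X)$ \cite{CDM},\cite{BD},\cite{BH17}. When $b_1(X)\geq 2$, however, a generic form has dense $\Gamma$. The interlevel sets are then noncompact, and their homology is usually infinite-dimensional.

Usher \cite{U} introduced an algebraic framework for interlevel persistence that also applies to Hamiltonian Floer theory. The half-open bars come from \cite{UZ}. The signed lengths of the closed and open bars are the \emph{gaps} of a \emph{filtered matched pair}. For discrete $\Gamma$ he proves that such a pair has a doubly-orthogonal basis, that the bars obey Poincar\'e duality, that an associated two-parameter persistence module is a sum of blocks, and that in Novikov theory this module is the interlevel homology \cite[Theorem 5.5, Corollary 6.10, Theorems 8.10 and 2.2]{U}. For dense $\Gamma$ he obtains stability of the gaps and one of the two inequalities in duality. He leaves open the other inequality, the existence of bases, a method of computing the gaps, and the relation to Burghelea's invariants. Duality for the latter is announced in \cite{B1}, and is reduced in \cite{B2} to an unproved comparison with Borel--Moore homology. The later paper \cite{U25} concerns real-valued functions with boundary conditions.

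Here we settle what becomes of all four theorems when $\Gamma$ is dense. Duality and the comparison with interlevel homology remain true (Theorems \ref{pd} and \ref{iso}). The basis and decomposition theorems become false (Examples \ref{nobasis} and \ref{genus2}), but hold with an arbitrarily small error (Theorems \ref{frame} and \ref{decomp}). Proposition \ref{exact} says exactly when the error can be removed, and determines the relation to Burghelea's invariants. We do not decide whether exact bases can fail to exist for the particular pairs that come from Hamiltonian flows.

The induction behind Theorem \ref{frame} is modeled on Grothendieck's splitting of vector bundles on $\mathbb{P}^1$ \cite{Gr}. The integrality of degrees used there is replaced by two counting arguments in the style of Siegel's lemma. The resulting formula for the sum of the gaps is an analogue of Minkowski's second theorem; compare \cite{RT} and \cite[Section 4.3]{CM}. The failure of exact bases parallels the known failure of Wiener--Hopf factorization for almost periodic matrices \cite{BKS},\cite{BRS}. The proof of Theorem \ref{iso} uses the intersection map of Hutchings and Lee \cite{HL} and a cellular filtration in the manner of \cite{Pa}. The unfiltered properties of that map for irrational forms appear in \cite[Appendix]{Sch}.

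\subsection{Organization of the paper}
Section \ref{setup} recalls the definitions and states the main results. Section \ref{prelim} contains the counting lemmas, and Section \ref{fmp} proves the basis and duality theorems. Section \ref{chain} decomposes the persistence module, and Section \ref{nov} identifies it with interlevel homology.

\section{The setup and the main results}\label{setup}

Fix a field $\kappa$ and a finitely generated subgroup $\Gamma<\R$ of rank $r$; it is dense exactly when $r\geq2$. The group algebra $\Lambda=\kappa[\Gamma]$ is a Noetherian UFD whose units are the monomials $cT^g$ with $c\neq0$. Let $Q$ be its fraction field. Let $\Lambda_{\updownarrow}$ be the module of series $\sum_{g\in\Gamma}c_gT^g$ with finitely many exponents in each bounded interval. The Novikov fields $\Lambda_\up$ and $\Lambda^\dn$ consist of those series whose exponents are bounded below and above, respectively. Write $\nu_\up$ for the least exponent and $\nu^\dn$ for the greatest. Both fields contain $Q$, and we define the \textbf{width} of $\lambda\in Q^\times$ by
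\[ w(\lambda)=\nu^\dn(\lambda)-\nu_\up(\lambda).\]
This is a homomorphism $Q^\times\to\R$. On $\Lambda\setminus\{0\}$ it is nonnegative and vanishes only on units. We call an ideal $I\subset\Lambda$ \textbf{coprime} if its elements have greatest common divisor $1$. Every nonzero finitely generated submodule of a line over $Q$ has the form $I\omega$ with $I$ coprime, and $\omega$ is unique up to a unit.

\subsection{Filtered matched pairs}
A \emph{normed $\Lambda_\up$-space} is a finite-dimensional $\Lambda_\up$-vector space with a function $\rho_\up$ that is real on nonzero vectors, is $-\infty$ at $0$, and obeys
\[ \rho_\up(\lambda x)=\rho_\up(x)-\nu_\up(\lambda),\qquad \rho_\up(x+y)\leq\max\{\rho_\up(x),\rho_\up(y)\}.\]
Vectors $x_i$ are \emph{orthogonal} if always $\rho_\up(\sum\lambda_ix_i)=\max_i\rho_\up(\lambda_ix_i)$, and the space is \emph{orthogonalizable} if it has an orthogonal basis. For normed $\Lambda^\dn$-spaces, replace $\rho_\up,\nu_\up,-\infty,\leq,\max$ by $\rho^\dn,\nu^\dn,+\infty,\geq,\min$.

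A \textbf{filtered matched pair} $\cP$ consists of a finitely generated $\Lambda$-module $H$ and $\Lambda$-linear maps from $H$ to normed spaces $(V_\up,\rho_\up)$ and $(V^\dn,\rho^\dn)$ that induce isomorphisms $\Lambda_\up\otimes_\Lambda H\cong V_\up$ and $\Lambda^\dn\otimes_\Lambda H\cong V^\dn$. Both maps have kernel the torsion submodule $tH$. We call $\cP$ orthogonalizable if both spaces are. Let $d=\dim_QQ\otimes H$. We regard $\rho_\up,\rho^\dn$ as functions on $Q\otimes H$ and put $\gamma=\rho^\dn-\rho_\up$, so that
\[ \gamma(\lambda x)=\gamma(x)-w(\lambda).\]
The \textbf{gaps} $G_1(\cP)\geq\dots\geq G_d(\cP)$ are
\[ G_i(\cP)=\sup\{m\mid H\text{ contains $i$ independent elements with }\gamma\geq m\}.\]

A \textbf{frame} is a list of $d$ independent elements of $H$. It is \emph{doubly-orthogonal} if it is orthogonal in both $V_\up$ and $V^\dn$, and it is a \textbf{doubly-orthogonal basis} if in addition it generates $H/tH$. The gaps of a pair with a doubly-orthogonal basis $\{e_i\}$ are the numbers $\gamma(e_i)$ \cite[Proposition 5.6]{U}.

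\begin{theorem}\label{frame}
Let $\cP$ be an orthogonalizable filtered matched pair and let $\ep>0$. There are a doubly-orthogonal frame $e_1,\dots,e_d$ and a nonzero $\theta\in\Lambda$ such that
\[ w(\theta)<\ep\qquad\text{and}\qquad \theta H\subset tH+\Lambda e_1+\dots+\Lambda e_d.\]
If the frame is ordered so that $\gamma(e_i)$ is nonincreasing, then $\gamma(e_i)\leq G_i(\cP)\leq\gamma(e_i)+w(\theta)$.
\end{theorem}

No freeness is assumed of $H/tH$. If $\Gamma$ is discrete and $\ep$ is small then $\theta$ is a unit, and the statement is \cite[Theorem 5.5]{U}.

For nonzero $\omega\in\bigwedge^dV_\up$, put $\rho_\up(\omega)=\inf\{\sum_i\rho_\up(v_i)\mid v_1\wedge\dots\wedge v_d=\omega\}$. Define $\rho^\dn$ on $\bigwedge^dV^\dn$ in the same way with a supremum. Write the image of $\bigwedge^dH$ in $\bigwedge^d(Q\otimes H)$ as $I\omega_H$ with $I$ coprime, and define the \textbf{degree}
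\[ \deg\cP=\rho^\dn(\omega_H)-\rho_\up(\omega_H).\]
Each term involves only one of the two filtrations, and can be read off from any orthogonal basis (Lemma \ref{hadamard}).

The \emph{dual pair} ${}^\vee\cP$ of \cite[Section 5.2]{U} has module ${}^\vee H=\mathrm{Hom}_\Lambda(H,\Lambda)$, with scalars acting through $T^g\mapsto T^{-g}$. Its normed spaces are the similarly conjugated duals of $V^\dn$ and $V_\up$, with the functions $\zeta\mapsto\sup_{x\neq0}(\nu^\dn(\zeta x)+\rho^\dn(x))$ and $\zeta\mapsto\inf_{x\neq0}(\nu_\up(\zeta x)+\rho_\up(x))$.

\begin{theorem}\label{dual}
Every filtered matched pair satisfies
\[ \sum_{i=1}^dG_i(\cP)=\deg\cP\qquad\text{and}\qquad G_i(\cP)=-G_{d+1-i}({}^\vee\cP)\quad(1\leq i\leq d).\]
\end{theorem}

The inequality $\leq$ in the second formula is \cite[Proposition 5.23]{U}, where equality is posed as a question.

\subsection{Poincar\'e--Novikov structures}
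A \emph{weak $n$-Poincar\'e--Novikov structure} $\cN$ \cite[Definition 6.1]{U} consists of finitely generated modules $H_k$, a norm on each $V_k=\Lambda_\up\otimes H_k$, and maps $\mathcal{D}_k\co H_k\to{}^\vee H_{n-k}$ that are conjugate-symmetric up to sign and become isomorphisms over $Q$. It is \emph{strong} if the $\mathcal{D}_k$ are onto. The maps from $H_k$ to $V_k$ and, through $\mathcal{D}_k$, to ${}^\vee V_{n-k}$ form a filtered matched pair $\cP(\cN)_k$, whose gaps we denote by $\mathcal{G}_{k,i}$. With $d$ the rank of $H_k$, define $\Delta_k$, up to a unit, by
\[ \textstyle(\bigwedge^d\mathcal{D}_k)(\omega_{H_k})=\Delta_k\,\omega_{{}^\vee H_{n-k}}.\]
It multiplies a coprime ideal into $\Lambda$, so it lies in $\Lambda$.

\begin{theorem}\label{pd}
For every weak $n$-Poincar\'e--Novikov structure, the numbers $\mathcal{G}_{k,i}+\mathcal{G}_{n-k,d+1-i}$ $(1\leq i\leq d)$ are nonpositive and have sum $-w(\Delta_k)$. Thus
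\begin{equation}\label{pdeq} \mathcal{G}_{k,i}=-\mathcal{G}_{n-k,d+1-i}\quad\text{for all }i \end{equation}
if and only if $\Delta_k$ is a unit. This holds if $\cN$ is strong, and also if $\cN$ is the homology of a chain-level Poincar\'e--Novikov structure in the sense of \cite[Section 8.5]{U}.
\end{theorem}

By \cite[Definitions 7.1 and 9.6]{U}, the last sentence covers Hamiltonian Floer theory on every closed semipositive symplectic manifold, and every closed Morse one-form on a closed $\kappa$-oriented manifold.

\subsection{Chain-level notions}
A \emph{Floer-type complex} is a complex of orthogonalizable spaces whose differential does not increase $\rho_\up$ (or does not decrease $\rho^\dn$). A \textbf{chain-level filtered matched pair} $\CP$ consists of a complex $\cC$ of finitely generated free $\Lambda$-modules, Floer-type complexes $\cC_\up,\cC^\dn$, and $\Lambda$-linear chain maps $\phi_\up\co\cC\to\cC_\up$ and $\phi^\dn\co\cC\to\cC^\dn$ that become homotopy equivalences over $\Lambda_\up$ and $\Lambda^\dn$. Choose homotopy inverses $\psi_\up,\psi^\dn$, and let $\cC_\up^{\leq t}$ and $\cC^\dn_{\geq-s}$ be the filtered subcomplexes. Usher's persistence module over $\R^2$ is
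\[ \mathbb{H}_k(\CP)_{s,t}=H_{k+1}\Cone\bigl(-\psi^\dn+\psi_\up\co\cC^\dn_{\geq-s}\oplus\cC_\up^{\leq t}\to\Lambda_{\updownarrow}\otimes_\Lambda\cC\bigr).\]
The $k$th homologies of the three complexes, normed by spectral invariants, form an orthogonalizable filtered matched pair $\cP_k$ \cite[Remark 8.4]{U}.

For a product of intervals $R\subset\R^2$, the \emph{block} $\kappa_R$ is the persistence module equal to $\kappa$ on $R$, with identity maps, and to zero elsewhere. Two modules $M,N$ are \emph{$\ep$-interleaved} if there are natural maps $M_{s,t}\to N_{s+\ep,t+\ep}$ and $N_{s,t}\to M_{s+\ep,t+\ep}$ whose two composites are the structure maps.

\begin{theorem}\label{decomp}
Let $\Gamma$ be dense. For every $\ep>0$, the module $\mathbb{H}_k(\CP)$ is $\ep$-interleaved with the direct sum of the following, where $g$ ranges over $\Gamma$:
\begin{itemize}
\item[(i)] the constant module $tH_k(\cC)$;
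\item[(ii)] $\kappa_{\R\times[a-g,b-g)}$ for each finite bar $[a,b)$, taken modulo $\Gamma$, of the degree-$k$ concise barcode \cite{UZ} of $\cC_\up$;
\item[(iii)] $\kappa_{[-b-g,-a-g)\times\R}$ for each such bar $(a,b]$ of $\cC^\dn$;
\item[(iv)] $\kappa_{[g-G,\infty)\times[-g,\infty)}$ for each gap $G$ of $\cP_k$;
\item[(v)] $\kappa_{(-\infty,g-G)\times(-\infty,-g)}$ for each gap $G$ of $\cP_{k+1}$.
\end{itemize}
\end{theorem}

So any real-valued invariant of $\mathbb{H}_k(\CP)$ that is continuous for the interleaving distance depends only on the torsion, the finite bars and the gaps.

Finally, let $X$ be a closed connected manifold and $\xi\in H^1(X;\R)$. Let $\pi\co\tilde X\to X$ be the smallest cover with $\pi^*\xi=0$, and let $\tilde f$ be a Morse primitive of the pullback of a form in class $\xi$. The lifted Morse complex of an auxiliary function on $X$, with its Latour maps to the Novikov complexes of $\pm\tilde f$, is a chain-level filtered matched pair. Its construction \cite[Sections 9.3 and 9.4]{U} is recalled in Section \ref{nov}. We write $\mathbb{H}_k(\tilde f)$ for its persistence module.

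\begin{theorem}\label{iso}
For every $\xi$ and all $s+t\geq0$ there are isomorphisms
\[ \mathbb{H}_k(\tilde f)_{s,t}\cong H_k(\tilde f^{-1}([-s,t]);\kappa)\]
that carry the structure maps to the maps induced by inclusion.
\end{theorem}

This is \cite[Theorems 2.2 and 9.10]{U} with the discreteness hypothesis deleted.

\section{Algebraic preliminaries}\label{prelim}

\subsection{Normed spaces}
We use the following standard facts, and their counterparts over $\Lambda^\dn$.
\begin{itemize}
\item[(N1)] In an orthogonalizable space, every nonzero vector belongs to an orthogonal basis \cite[Corollary 2.18]{UZ}. Hence the quotient by a line, normed by the infimum of $\rho_\up$ over each coset, is orthogonalizable, and these infima are attained.
\item[(N2)] For each $\eta>0$, the function $\rho_\up$ of any normed space is uniformly within $\eta$ of an orthogonalizable one, because $\Lambda_\up$ is complete \cite[Sections 2.3.3 and 2.6.2]{BGR}.
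\item[(N3)] Any two such functions on the same space differ by a bounded amount, as one sees from (N2) by expanding in an orthogonal basis.
\end{itemize}
The gaps are therefore finite. Indeed, $H/tH$ embeds in a free module of rank $d$, and by (N3) we may compare with functions for which a basis of that module is doubly-orthogonal.

\begin{lemma}\label{hadamard}
A basis $v_1,\dots,v_d$ of a normed $\Lambda_\up$-space is orthogonal if and only if $\sum_i\rho_\up(v_i)=\rho_\up(v_1\wedge\dots\wedge v_d)$.
\end{lemma}
\begin{proof}
Suppose the basis is orthogonal, and let $x_i=\sum_jm_{ij}v_j$ with $\det(m_{ij})=1$. Some permutation $\sigma$ has $\sum_i\nu_\up(m_{i\sigma(i)})\leq0$, so $\sum\rho_\up(x_i)\geq\sum\rho_\up(m_{i\sigma(i)}v_{\sigma(i)})\geq\sum\rho_\up(v_i)$. This gives the equality. Conversely, assume the equality and let $y=\sum\lambda_iv_i$ with $\lambda_j\neq0$. Replacing $v_j$ by $\lambda_j^{-1}y$ does not change the wedge product, so $\rho_\up(y)\geq\rho_\up(\lambda_jv_j)$.
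\end{proof}

\subsection{Truncation and counting}
For an interval $J$, let $\Lambda_J\subset\Lambda$ be the $\kappa$-span of the $T^g$ with $g\in J$. Given $\alpha\in\Lambda_\up$, $\beta\in\Lambda^\dn$ and $c\in\R$, let $q_c(\alpha,\beta)$ be the sum of the terms of $\alpha$ with exponent $<c$ and the terms of $\beta$ with exponent $\geq c$. This element $q$ lies in $\Lambda$, and
\begin{equation}\label{splice} \nu_\up(\alpha-q)\geq c,\qquad\nu^\dn(\beta-q)\leq c.\end{equation}
For $\lambda\in\Lambda$ and $0\neq\theta\in\Lambda$, apply this to the two expansions of $\lambda/\theta$ at the level $c-\nu_\up(\theta)$, and multiply by $\theta$. We obtain
\begin{equation}\label{divide} \Lambda=\theta\Lambda+\Lambda_{[c,\,c+w(\theta)]}\qquad\text{for every }c\in\R.\end{equation}

\begin{lemma}\label{count}
Let $\Gamma$ be dense.
\begin{itemize}
\item[(i)] A coprime ideal contains nonzero elements of arbitrarily small width.
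\item[(ii)] If $\zeta\in\Lambda_{\updownarrow}$ and $J,J'$ are bounded intervals with lengths $|J|>|J'|$, then there is a nonzero $\mu\in\Lambda_J$ such that $\mu\zeta$ has no exponent in $J'$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a basis $g_1,\dots,g_r$ of $\Gamma$ with $g_1>0$, and let $\Gamma_N$ be the set of $\sum n_ig_i$ with $|n_2|,\dots,|n_r|\leq N$. For a bounded interval $J$, the step function $x\mapsto\#((x+\Z g_1)\cap J)$ on $\R/\Z g_1$ has mean $|J|/g_1$. Since $g_2/g_1$ is irrational, its averages over progressions with step $g_2$ converge to this mean, uniformly in the starting point, by Weyl's equidistribution theorem. Hence
\begin{equation}\label{weyl} \#(\Gamma_N\cap J)=\bigl(|J|/g_1+o(1)\bigr)(2N+1)^{r-1}\qquad(N\to\infty).\end{equation}

(i) Let $I\neq\Lambda$ be coprime. Primes of height one in $\Lambda$ are principal, so $\Lambda/I$ has Krull dimension at most $r-2$. By the theory of the Hilbert polynomial, the monomials of degree $O(N)$ in the $T^{\pm g_i}$ span a subspace of $\Lambda/I$ of dimension $O(N^{r-2})$. The $T^g$ with $g\in\Gamma_N\cap[0,\ep)$ are such monomials. By \eqref{weyl} they are linearly dependent modulo $I$ for large $N$.

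(ii) Only the finitely many terms of $\zeta$ with exponent in $J'-J$ matter. Choose $R$ so that these exponents lie in $\Gamma_R$. Multiplying by $\zeta$ and keeping the exponents in $J'$ maps the span of $\{T^g\mid g\in\Gamma_N\cap J\}$ linearly to the span of $\{T^g\mid g\in\Gamma_{N+R}\cap J'\}$. By \eqref{weyl} this map has nonzero kernel for large $N$.
\end{proof}

\section{Frames in filtered matched pairs}\label{fmp}

Replacing $H$ by $H/tH$ changes neither the gaps, the degree nor the dual. In this section we therefore take $H$ torsion-free and view it as a subset of both $V_\up$ and $V^\dn$.

\subsection{Constructing doubly-orthogonal frames}
For nonzero $e\in H$, put $L=H\cap Qe$. By flatness of the Novikov fields and (N1), the torsion-free module $H'=H/L$ and the spaces $V_\up/\Lambda_\up e$, $V^\dn/\Lambda^\dn e$ form an orthogonalizable filtered matched pair whenever $\cP$ is orthogonalizable.

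\begin{lemma}\label{lift}
Let $\Gamma$ be dense, let $\cP$ be orthogonalizable, and let $0\neq x'\in H'$.
\begin{itemize}
\item[(i)] If $\gamma(x')\leq\gamma(e)$, then $x'$ has a lift to $H$ with the same values of $\rho_\up$ and $\rho^\dn$ as $x'$.
\item[(ii)] In all cases $\gamma(e)+\gamma(x')\leq2G_1(\cP)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $a_0=\rho_\up(e)$, $b_0=\rho^\dn(e)$, $a=\rho_\up(x')$ and $b=\rho^\dn(x')$. Take any lift $x\in H$. By (N1) there are $\alpha\in\Lambda_\up$ and $\beta\in\Lambda^\dn$ with $\rho_\up(x-\alpha e)=a$ and $\rho^\dn(x-\beta e)=b$.

(i) Let $q=q_{a_0-a}(\alpha,\beta)$. By \eqref{splice},
\[ \rho_\up((\alpha-q)e)\leq a,\qquad\rho^\dn((\beta-q)e)\geq a+\gamma(e)\geq b.\]
Thus $\rho_\up(x-qe)\leq a$ and $\rho^\dn(x-qe)\geq b$. The reverse inequalities hold for every lift.

(ii) We may assume $\gamma(x')>\gamma(e)$. Let $m$ satisfy $\gamma(e)<m<\frac12(\gamma(e)+\gamma(x'))$. Then $J=[a,b-m]$ is longer than $J'=(b_0-m,a_0)$. Lemma \ref{count}(ii) gives a nonzero $\mu\in\Lambda_J$ such that $\mu(\beta-\alpha)$ has no exponent in $J'$. Let $q=q_{a_0}(\mu\alpha,\mu\beta)$. Then $\nu_\up(\mu\alpha-q)\geq a_0$. Moreover $\mu\beta-q$ is the part of $\mu(\beta-\alpha)$ with exponents below $a_0$, so $\nu^\dn(\mu\beta-q)\leq b_0-m$. The element
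\[ y=\mu x-qe=\mu(x-\alpha e)+(\mu\alpha-q)e=\mu(x-\beta e)+(\mu\beta-q)e\]
of $H$ is nonzero, since it projects to $\mu x'$. Its expression in $V_\up$ gives $\rho_\up(y)\leq0$, and its expression in $V^\dn$ gives $\rho^\dn(y)\geq m$. So $G_1(\cP)\geq m$ for every such $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}]
The discrete case is \cite[Theorem 5.5]{U}, so let $\Gamma$ be dense. We construct the frame and $\theta$ by induction on $d$, the case $d=0$ being trivial. Put $\eta=\ep/5$, choose a nonzero $e_1\in H$ with $\gamma(e_1)>G_1(\cP)-\eta$, and form $L$ and $H'$ from $e=e_1$.

Write $L=I\omega$ with $I$ coprime, and $e_1=\theta_1\omega$. Then $\theta_1L\subset\Lambda e_1$. For nonzero $\lambda\in I$ we have
\[ G_1(\cP)\geq\gamma(\lambda\omega)=\gamma(e_1)+w(\theta_1)-w(\lambda).\]
Lemma \ref{count}(i) therefore gives $w(\theta_1)\leq G_1(\cP)-\gamma(e_1)<\eta$.

By induction there are a doubly-orthogonal frame $x'_2,\dots,x'_d$ in $H'$ and a nonzero $\theta'\in\Lambda$ with $w(\theta')<\eta$ and $\theta'H'\subset\sum\Lambda x'_i$. Lemma \ref{lift}(ii) shows that $\gamma(x'_i)<\gamma(e_1)+2\eta$. Choose $g\in\Gamma\cap(2\eta,3\eta)$ and set $e'_i=(1+T^g)x'_i$. This frame is still doubly-orthogonal, and $\gamma(e'_i)<\gamma(e_1)$. Let $e_2,\dots,e_d\in H$ be the lifts provided by Lemma \ref{lift}(i).

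To check orthogonality, let $y=\lambda_1e_1+z\in V_\up$ with $z=\sum_{i\geq2}\lambda_ie_i$. Passing to the quotient gives
\[ \rho_\up(y)\geq\rho_\up\Bigl(\sum_{i\geq2}\lambda_ie'_i\Bigr)=\max_{i\geq2}\rho_\up(\lambda_ie_i)\geq\rho_\up(z).\]
Hence also $\rho_\up(\lambda_1e_1)=\rho_\up(y-z)\leq\rho_\up(y)$. So the $e_i$ are orthogonal in $V_\up$, and likewise in $V^\dn$. The element $\theta=\theta_1(1+T^g)\theta'$ has width less than $5\eta$ and multiplies $H$ into $F=\bigoplus\Lambda e_i$. This completes the induction.

The three modules
\begin{equation}\label{sandwich} F\subset H\subset\theta^{-1}F\end{equation}
form filtered matched pairs with the same normed spaces. Gaps do not decrease when the module grows, and the outer two modules have doubly-orthogonal bases $\{e_i\}$ and $\{\theta^{-1}e_i\}$. This gives the estimate for $G_i(\cP)$.
\end{proof}

\subsection{Degree and duality}

\begin{lemma}\label{degree}
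Let $x_1,\dots,x_d$ be a frame, with $x_1\wedge\dots\wedge x_d=\Delta\omega_H$. Then $\sum\gamma(x_i)\leq\deg\cP-w(\Delta)$, with equality exactly when the frame is doubly-orthogonal. If $\sum\gamma(x_i)\geq\deg\cP$, the frame is a doubly-orthogonal basis.
\end{lemma}
\begin{proof}
The first assertion is Lemma \ref{hadamard}, applied in $V_\up$ and $V^\dn$. Since $\Delta\in\Lambda$, the last hypothesis forces equality and $w(\Delta)=0$, so $\Delta$ is a unit. By Cramer's rule, each element of $H$ has coordinates in $\Delta^{-1}\Lambda=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Changing $\rho_\up$ and $\rho^\dn$ by at most $\eta$ changes the dual functions by at most $\eta$, each gap by at most $2\eta$, and the degree by at most $2d\eta$. By (N2) we may thus assume that $\cP$ is orthogonalizable. Take $e_i$ and $\theta$ as in Theorem \ref{frame}, with $\gamma(e_i)$ nonincreasing, and write $e_1\wedge\dots\wedge e_d=\Delta\omega_H$.

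By \eqref{sandwich}, $\Delta$ divides $\theta^d\lambda$ for all $\lambda$ in a coprime ideal, and so divides $\theta^d$. Lemma \ref{degree} then gives $0\leq\deg\cP-\sum\gamma(e_i)\leq d\ep$. Since $0\leq G_i(\cP)-\gamma(e_i)<\ep$ and $\ep$ is arbitrary, the first formula follows.

Dualizing \eqref{sandwich} gives ${}^\vee(\theta^{-1}F)\subset{}^\vee H\subset{}^\vee F$ inside the dual normed spaces. The dual of a doubly-orthogonal basis is a doubly-orthogonal basis on which $\gamma$ takes the opposite values \cite[Proposition 5.21]{U}. Therefore
\[ -\gamma(e_i)-w(\theta)\leq G_{d+1-i}({}^\vee\cP)\leq-\gamma(e_i),\]
and the second formula follows on letting $\ep\to0$.
\end{proof}

\begin{remark}
For any frame ordered so that $\gamma(x_i)$ is nonincreasing, Theorem \ref{dual} gives
\[ 0\leq G_i(\cP)-\gamma(x_i)\leq\deg\cP-\sum_j\gamma(x_j),\]
and the right side has infimum zero over all frames. So if frames can be enumerated and $\gamma$ and $\deg\cP$ evaluated, a terminating search finds all the gaps to any prescribed accuracy. We claim no bound on its running time.
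\end{remark}

\begin{proof}[Proof of Theorem \ref{pd}]
By \cite[Proposition 6.9]{U}, the two maps of $\cP(\cN)_k$ are, up to sign, those of ${}^\vee\cP(\cN)_{n-k}$ composed with $\mathcal{D}_k$, once $V_k$ is identified with its double dual. This identification preserves $\rho_\up$, by \cite[Remark 5.17]{U} and (N2). Monotonicity of gaps and Theorem \ref{dual} now give
\[ \mathcal{G}_{k,i}\leq G_i({}^\vee\cP(\cN)_{n-k})=-\mathcal{G}_{n-k,d+1-i}.\]
By the definition of $\Delta_k$ we have $\deg\cP(\cN)_k=\deg{}^\vee\cP(\cN)_{n-k}-w(\Delta_k)$, and Theorem \ref{dual} turns this into the asserted formula for the sum.

Localize at a prime of height one. The ring becomes a discrete valuation ring, $H_k/tH_k$ and ${}^\vee H_{n-k}$ become free, and $\Delta_k$ becomes the determinant of $\mathcal{D}_k$ up to a unit. So $\Delta_k$ is a unit of $\Lambda$ if $\mathcal{D}_k$ is onto at every such prime. This is clear for a strong structure. For a chain-level structure, $\mathcal{D}_k$ is by definition an isomorphism followed by the conjugate of the evaluation map
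\[ H^{n-k}(\mathrm{Hom}_\Lambda(\cC,\Lambda))\to\mathrm{Hom}_\Lambda(H_{n-k}(\cC),\Lambda),\]
with $\cC$ a complex of finitely generated free modules. This map commutes with localization, and over a discrete valuation ring it is onto by the universal coefficient theorem.
\end{proof}

\subsection{When exact bases exist}
Write $H^{\leq a}$, $H^{<a}$, $H_{\geq b}$, $H_{>b}$ for the $\kappa$-subspaces of $H$ on which $\rho_\up\leq a$, $\rho_\up<a$, $\rho^\dn\geq b$, $\rho^\dn>b$. Call a $\kappa$-basis of $H$ \textbf{adapted} if each $H^{\leq a}$ and each $H_{\geq b}$ is spanned by a subset of it. Let $R_a^m$ be the image of $H^{\leq a}\cap H_{\geq a+m}$ in $H^{\leq a}/H^{<a}$. Summing over one $a$ in each coset of $\Gamma$, define
\[ N(m)=\sum_a\dim_\kappa R^m_a,\qquad
\delta(m)=\sum_a\dim_\kappa\frac{H^{\leq a}\cap H_{\geq a+m}}{(H^{<a}\cap H_{\geq a+m})+(H^{\leq a}\cap H_{>a+m})}.\]
The formula for $\delta$ is Burghelea's \cite[Section 4]{B0}; compare \cite[Proposition 5.7]{U}.

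\begin{prop}\label{exact}
Let $\cP$ be orthogonalizable. The multiplicity of $m$ as a gap is the jump $N(m-)-N(m+)$, whereas $\delta(m)=N(m)-N(m+)$. In particular $\delta(m)$ is at most this multiplicity. The following are equivalent:
\begin{itemize}
\item[(a)] $\cP$ has a doubly-orthogonal basis;
\item[(b)] $H$ has an adapted $\kappa$-basis;
\item[(c)] $\sum_m\delta(m)=d$;
\item[(d)] the supremum defining each $G_i(\cP)$ is attained.
\end{itemize}
\end{prop}
\begin{proof}
Lift bases of the spaces $R^m_a$ to elements $x_{a,j}\in H^{\leq a}\cap H_{\geq a+m}$. They have $\gamma\geq m$. They are also independent: in a nontrivial relation $\sum\lambda_{a,j}x_{a,j}=0$, the terms maximizing $a-\nu_\up(\lambda_{a,j})$ would share the same $a$, and their leading coefficients would give a relation in $R^m_a$. Hence $N(m)\leq\#\{i\mid G_i\geq m\}$.

Conversely, Theorem \ref{frame} gives a doubly-orthogonal frame with $\gamma(e_i)>m$ whenever $G_i>m$. After multiplication by monomials, each $\rho_\up(e_i)$ is one of the chosen $a$, and orthogonality makes the classes of the $e_i$ in $\bigoplus_aH^{\leq a}/H^{<a}$ independent. Hence $N(m)\geq\#\{i\mid G_i>m\}$. These bounds identify the jumps of $N$. The summand of $\delta(m)$ is the dimension of $R^m_a/\bigcup_{m'>m}R_a^{m'}$, which gives the formula for $\delta$.

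Thus (c) says that $N$ is left-continuous, or equivalently that $N(m)=\#\{i\mid G_i\geq m\}$ for all $m$. If (a) holds, the elements $T^ge_i$ give (b). If (b) holds, $N(m)$ counts the members with $\gamma\geq m$ of a fixed finite set, namely the basis elements whose value of $\rho_\up$ is one of the chosen $a$. This gives (c). If (c) holds, the $x_{a,j}$ for $m=G_i$ give (d). If (d) holds, we can choose a frame with $\gamma(x_i)\geq G_i$ one element at a time, and (a) follows from Theorem \ref{dual} and Lemma \ref{degree}.
\end{proof}

\begin{ex}\label{nobasis}
For every dense $\Gamma$ there is an orthogonalizable pair with $H$ \emph{free} and no doubly-orthogonal basis. This answers the question following \cite[Theorem 5.5]{U}.

Let $g,h$ be distinct members of a basis of $\Gamma$. In $H=\Lambda^2$ put $z=(T^g-1,T^h-1)$ and $z'=(1,0)$. Define $\rho_\up,\rho^\dn$ by making the frame $z,z'$ doubly-orthogonal with $\gamma(z')=0$ and $\gamma(z)=M>|h|$. Let $y=\lambda z+\mu z'$, with $\lambda,\mu\in Q$, belong to a basis of $H$. If $\mu=0$ then $y\in\Lambda z$, because the entries of $z$ are relatively prime. Both entries of $y$ would then lie in the augmentation ideal, which is impossible. So $(T^h-1)\mu$ is a nonzero element of $\Lambda$, and
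\[ \gamma(y)\leq\gamma(\mu z')=-w(\mu)\leq|h|<M\leq G_1(\cP).\]
No basis of $H$ is therefore doubly-orthogonal. This persists if $\rho_\up,\rho^\dn$ are changed by less than $(M-|h|)/4$. So one cannot take $\theta=1$ in Theorem \ref{frame}, even at the price of making the orthogonality approximate.
\end{ex}

\begin{ex}
If $r\geq3$, a gap need not even be the difference of a value of $\rho^\dn$ and a value of $\rho_\up$. The following cardinality argument is reminiscent of the one for pseudogroups of rotations in \cite{Le}.

Let $g_1,g_2,g_3$ be part of a basis of $\Gamma$, and let $H$ be the kernel of the map $\Lambda^3\to\Lambda$ with entries $T^{g_i}-1$. It has rank two. It is not free, because the cokernel of this map has projective dimension three. Call $x\in H$ primitive if its entries have no common factor; every element of $H$ is a multiple of a primitive one. Fix a frame of primitive elements $u,u'$. Define $\cP_s$, for $s\in\R$, by making it doubly-orthogonal with
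\[ \rho_\up(u)=\rho_\up(u')=0,\qquad\rho^\dn(u)=s,\qquad\rho^\dn(u')=-s.\]
The degree $D$ of $\cP_s$ does not depend on $s$.

For primitive $x$, taken up to units, let $K_x$ be the closed set of $s$ for which $\gamma(x)\geq D/2$. These sets are pairwise disjoint by Lemma \ref{degree}, since $H$ is not free. Only countably many of them have nonempty interior, and $K_u,K_{u'}$ are among these. Let $Z=\{s\mid G_1(\cP_s)=D/2\}$. Theorem \ref{dual} gives $G_1(\cP_s)\geq D/2$, so each $s\notin Z$ is interior to some $K_x$. If $Z$ were countable, a large compact interval would be a countable disjoint union of at least two nonempty closed sets. This contradicts Sierpi\'nski's theorem \cite{Si}. So there is $s\in Z$ with $D/2\notin\pm s+\Gamma$. Both gaps of $\cP_s$ equal $D/2$, while every difference $\rho^\dn(x)-\rho_\up(y)$ with $x,y\neq0$ lies in $\pm s+\Gamma$.
\end{ex}

\section{Chain-level pairs and their persistence modules}\label{chain}

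\subsection{An exact splitting}
Let $\CP$ be a chain-level filtered matched pair. Put $E=\cC^\dn\oplus\cC_\up$, $E_{s,t}=\cC^\dn_{\geq-s}\oplus\cC_\up^{\leq t}$ and $\phi=(\phi^\dn,\phi_\up)\co\cC\to E$. The next lemma removes $\Lambda_{\updownarrow}$ from the definition of $\mathbb{H}_k$.

\begin{lemma}\label{quot}
Let $S$ be a complex of $\kappa$-vector spaces, $\iota\co S\to\cC$ a quasi-isomorphism, and $\chi\co S\to E$ a chain map with $\chi_*=\phi_*\iota_*$ on homology. Then, naturally in $(s,t)$,
\[ \mathbb{H}_k(\CP)_{s,t}\cong H_{k+1}\Cone(\chi\co S\to E/E_{s,t}).\]
\end{lemma}
\begin{proof}
Since $\cC$ is free, the diagonal and difference maps give an exact sequence
\[ 0\to\cC\xrightarrow{\ i\ }(\Lambda^\dn\oplus\Lambda_\up)\otimes\cC\xrightarrow{\ j\ }\Lambda_{\updownarrow}\otimes\cC\to0.\]
Let $\psi=\psi^\dn\oplus\psi_\up$. The maps $\psi\chi$ and $i\iota$ agree on homology, so they are homotopic over the field $\kappa$. A homotopy gives a quasi-isomorphism $\Cone(\chi)\to\Cone(i)$ that equals $\psi$ on $E$. Composing with $\Cone(i)\to\Lambda_{\updownarrow}\otimes\cC$ gives a quasi-isomorphism that equals $j\psi$ on $E$. Hence there are natural quasi-isomorphisms
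\[ \Cone(j\psi|_{E_{s,t}})\longleftarrow\Cone\bigl(E_{s,t}\hookrightarrow\Cone(\chi)\bigr)\longrightarrow\Cone(\chi)/E_{s,t}.\]
The left complex defines $\mathbb{H}_k(\CP)_{s,t}$, and the right one is the cone in the statement.
\end{proof}

\begin{prop}\label{split}
Let $P=H_k(\cC)/tH_k(\cC)$ and $P'=H_{k+1}(\cC)/tH_{k+1}(\cC)$. For any $\Gamma$, the module $\mathbb{H}_k(\CP)$ is the direct sum of the modules (i)--(iii) of Theorem \ref{decomp} and the two modules
\begin{equation}\label{ess} (s,t)\mapsto P^{\leq t}\cap P_{\geq-s},\qquad (s,t)\mapsto P'/\bigl((P')^{\leq t}+P'_{\geq-s}\bigr).\end{equation}
\end{prop}
\begin{proof}
By \cite[Theorem 3.4]{UZ}, as explained for arbitrary $\Gamma$ in \cite[Sections 8.3 and 8.4]{U}, there is a filtered splitting $E=\mathcal{A}\oplus V$. Here $V=H_*(\cC^\dn)\oplus H_*(\cC_\up)$ has zero differential and is filtered by spectral invariants. The complex $\mathcal{A}$ is acyclic, and $H_k(\mathcal{A}_{s,t})$ is the sum of the blocks (ii) and (iii).

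Apply Lemma \ref{quot} with $S=H_*(\cC)$, with $\iota$ a $\kappa$-linear choice of representing cycles, and with $\chi=(0,\phi_*)$. Then $\mathbb{H}_k(\CP)_{s,t}$ is the sum of $H_{k+1}(\mathcal{A}/\mathcal{A}_{s,t})\cong H_k(\mathcal{A}_{s,t})$, the degree-$k$ kernel of $H_*(\cC)\to V/V_{s,t}$, and its degree-$(k+1)$ cokernel. A $\kappa$-linear complement to the torsion splits the kernel as $tH_k(\cC)\oplus(P^{\leq t}\cap P_{\geq-s})$. Truncating coefficients shows that $P'$ is dense in each of its normed spaces. So $V/V_{s,t}$ equals $P'/P'_{\geq-s}\oplus P'/(P')^{\leq t}$ in degree $k+1$, and the cokernel is as stated.
\end{proof}

\begin{cor}\label{blocks}
If $\mathbb{H}_k(\CP)$, or its restriction to $\{s+t\geq0\}$, is a direct sum of modules that are pointwise of dimension at most one, then $\cP_k$ has a doubly-orthogonal basis. If $\cP_k$ and $\cP_{k+1}$ have such bases, then $\mathbb{H}_k(\CP)$ is a direct sum of blocks.
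\end{cor}
\begin{proof}
By Proposition \ref{split}, the direct limit of $\mathbb{H}_k(\CP)$ is $H_k(\cC)$, and the image in it of $\mathbb{H}_k(\CP)_{s,t}$ is $\{\rho_\up\leq t,\ \rho^\dn\geq-s\}$. A decomposition as in the statement gives a basis of $H_k(\cC)$ such that each of these images is spanned by a subset. Taking unions and intersections, the same holds for $\{\rho_\up\leq t\}$, $\{\rho^\dn\geq-s\}$ and $tH_k(\cC)$. So $P$ has an adapted basis, and Proposition \ref{exact} applies. Conversely, adapted bases of $P$ and $P'$ split \eqref{ess} into blocks.
\end{proof}

\subsection{Straightening the two filtrations}
Given $G_1\geq\dots\geq G_d$, the \emph{model} is $\Lambda^d$ with its standard basis declared doubly-orthogonal, the $i$th vector having $\rho_\up=0$ and $\rho^\dn=G_i$.

\begin{prop}\label{straight}
Let $\Gamma$ be dense, let $\cP$ be orthogonalizable with $H$ torsion-free, and let $\ep>0$. There is a $\kappa$-linear isomorphism from the model with $G_i=G_i(\cP)$ to $H$ that changes $\rho_\up$ and $\rho^\dn$ by at most $\ep$.
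\end{prop}
\begin{proof}
Put $\eta=\ep/(d+3)$. Take $e_i,\theta$ from Theorem \ref{frame} with $w(\theta)<\eta$ and $\gamma(e_i)$ nonincreasing. Let $u_i$ be $\theta^{-1}e_i$ times a monomial, chosen so that $0\leq\rho_\up(u_i)<\eta$. Then $F=\bigoplus\Lambda u_i$ satisfies $\theta F\subset H\subset F$, and $G_i\leq\gamma(u_i)<G_i+\eta$. Identify $F$ with the module underlying the model.

Decompose $F=\bigoplus_{i,n}B_{i,n}$, where $B_{i,n}=\Lambda_{[n\eta,(n+1)\eta)}u_i$ and $n\in\Z$. For $x\in F$ with components $x_{i,n}$, put
\[ m_\up(x)=\max\{-n\eta\mid x_{i,n}\neq0\},\qquad m^\dn(x)=\min\{G_i-n\eta\mid x_{i,n}\neq0\}.\]
These are within $\eta$ of the functions of the model. By orthogonality they are within $2\eta$ of the functions of $\cP$. It thus suffices to find an isomorphism $\Phi\co F\to H$ that changes $m_\up$ and $m^\dn$ by at most $d\eta$. We use an Eilenberg swindle, correcting each $B_{i,n}$ by terms with index $n+1$.

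Let $H_{(i)}=H\cap\bigoplus_{j\leq i}\Lambda u_j$, and let $M_i$ be its projection to $\Lambda u_i$. Since $M_i\supset\theta\Lambda u_i$, \eqref{divide} gives $\Lambda u_i=M_i+B_{i,n}$ for every $n$. Choose a $\kappa$-subspace $C_{i,n}\subset B_{i,n}$ with $\Lambda u_i=M_i\oplus C_{i,n}$, and let $p_{i,n}$ be the projection onto $C_{i,n}$. Define $\Phi_i\co\Lambda u_i\to M_i$ by
\[ \Phi_i(x)=x-p_{i,n+1}(x)\qquad(x\in B_{i,n}).\]

Let $x\in\Lambda u_i$ have lowest and highest nonzero components $x_{n_0}$ and $x_{n_1}$. The lowest component of $\Phi_ix$ is $x_{n_0}$, so $\Phi_i$ is injective. If $x_{n_1}\notin M_i$, then $\Phi_ix$ has a nonzero component of index $n_1+1$. If $x_{n_1}\in M_i$, its component of index $n_1$ is $x_{n_1}-p_{i,n_1}(x_{n_1-1})$, which is nonzero because $M_i\cap C_{i,n_1}=0$. In both cases
\begin{equation}\label{top} m^\dn(\Phi_ix)\leq m^\dn(x).\end{equation}
The map $\Phi_i$ is also onto. Given $y\in M_i$ with more than one nonzero component, subtract $\Phi_i$ of its lowest component. This raises the lowest index and does not raise the highest. After finitely many steps we reach an element of some $M_i\cap B_{i,n}$, which $\Phi_i$ fixes.

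For $x$ in a $\kappa$-basis of $B_{i,n}$, choose $\Phi(x)\in H_{(i)}$ with $u_i$-component $\Phi_i(x)$. By \eqref{divide} and $\theta F\subset H$, we can arrange that its $u_j$-component lies in $B_{j,n+1}$ for every $j<i$. Extend $\Phi$ linearly. It induces the isomorphisms $\Phi_i$ on successive quotients, so it is an isomorphism $F\to H$.

The map $\Phi-1$ sends $B_{i,n}$ into $\bigoplus_{j\leq i}B_{j,n+1}$, and $G_j\geq G_i$ for $j\leq i$. Therefore $m_\up(\Phi x)=m_\up(x)$ and $m^\dn(\Phi x)\geq m^\dn(x)-\eta$. For the remaining inequality, write $x=\sum x^i$ with $x^i\in\Lambda u_i$. Then $\Phi_ix^i$ is the $u_i$-component of $\Phi x-\sum_{j>i}\Phi x^j$, so \eqref{top} gives
\[ m^\dn(x^i)\geq\min\Bigl\{m^\dn(\Phi x),\ \min_{j>i}m^\dn(x^j)-\eta\Bigr\}.\]
Descending induction on $i$ yields $m^\dn(x)\geq m^\dn(\Phi x)-(d-1)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
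Apply Proposition \ref{straight} to $P$ and $P'$. The resulting isomorphisms and their inverses induce $\ep$-interleavings between the modules \eqref{ess} and the corresponding modules of the models. In a model, $T^g$ times the $i$th basis vector has $\rho_\up=-g$ and $\rho^\dn=G_i-g$, and these elements form an adapted basis. So the modules of the models are the sums (iv) and (v). Now use Proposition \ref{split}.
\end{proof}

These interleavings are only $\kappa$-linear. The isomorphism in Proposition \ref{straight} cannot be $\Gamma$-equivariant unless $H$ is free.

\section{Novikov complexes and interlevel homology}\label{nov}

We first recall the pair that defines $\mathbb{H}_k(\tilde f)$. Choose a Morse function $h_0\co X\to\R$, and Morse--Smale gradient-like vector fields $v$ for $\tilde f$ and $v_0$ for $\pi^*h_0$, both lifted from $X$. Let $\mathbf{D}^v(p)$ and $\mathbf{A}^v(p)$ be the descending and ascending manifolds of a critical point $p$. They are embedded open disks. The first is given an orientation, which coorients the second.

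The complex $\cC$ is the Morse complex of $\pi^*h_0$. The Novikov complex $\cC_\up$ consists of sums of critical points of $\tilde f$ with finitely many terms above each level. In either complex, the coefficient of $q$ in $\partial p$ is the intersection number of the boundary of a small descending disk at $p$ with the ascending manifold of $q$. The Latour map is given, for $p$ of index $j$, by
\[ \phi_\up(p)=\sum_{\mathrm{ind}\,q=j}\#\bigl(\Psi(\mathbf{D}^{v_0}(p))\cap\mathbf{A}^v(q)\bigr)\,q.\]
Here $\Psi$ is the end of a lifted isotopy of $X$ starting at the identity, chosen so that every $\Psi(\mathbf{D}^{v_0}(p))$ is transverse to every $\mathbf{A}^v(q)$. The data $\cC^\dn,\phi^\dn$ are defined in the same way from $-\tilde f$ and $-v$.

\subsection{Open substitutes for sublevel sets}
In this subsection $(u,z)$ is any one of $(\tilde f,v)$, $(-\tilde f,-v)$ and $(\pi^*h_0,v_0)$, and trajectories are those of $-z$. Fix $t\in\R$. Let $\mathbf{N}$ be the quotient of the complex of $u$ by the chains supported in $\{u\leq t\}$. It has a $\kappa$-basis consisting of the critical points above level $t$. For $j\geq-1$ put
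\[ W_j=\tilde X\setminus\bigcup\{\mathbf{A}^z(p)\mid u(p)>t,\ \mathrm{ind}\,p>j\}.\]
Then $\{u\leq t\}\subset W_{-1}\subset\dots\subset W_{\dim X}=\tilde X$.

\begin{lemma}\label{cell}
Each $W_j$ is open. The homology $H_*(W_j,W_{j-1})$ is concentrated in degree $j$, where intersection numbers with the ascending manifolds identify it with $\mathbf{N}_j$. The connecting maps of the triples $(W_j,W_{j-1},W_{j-2})$ give the differential of $\mathbf{N}$.
\end{lemma}
\begin{proof}
Use a metric lifted from $X$, and an invariant family of small balls about the critical points at mutual distance at least $c>0$. By compactness of $X$ we may also assume $du(z)\geq c|z|$ outside the balls. A segment of trajectory along which $u$ drops by at most $A$ has length at most $A/c$ outside the balls. It therefore meets at most $1+A/c^2$ of them, and its diameter is bounded in terms of $A$.

It follows that the family $\{\mathbf{A}^z(p)\mid u(p)>t\}$ is locally finite, and that a forward trajectory on which $u$ is bounded converges to a critical point. It also follows that the usual compactness up to broken trajectories applies (see \cite{BH01}). Thus each point of $\overline{\mathbf{A}^z(p)}\setminus\mathbf{A}^z(p)$ lies in some $\mathbf{A}^z(q)$ with $q$ joined to $p$ by a broken trajectory. Here $u(q)>u(p)$, and $\mathrm{ind}\,q>\mathrm{ind}\,p$ by the Morse--Smale condition.

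Consequently $W_j$ is open, and $W_j\setminus W_{j-1}$ is a closed cooriented submanifold of $W_j$ of codimension $j$. Its components are the disks $\mathbf{A}^z(p)$ with $u(p)>t$ and $\mathrm{ind}\,p=j$. The Thom isomorphism gives the second assertion. The generator $p$ is represented by a small descending disk, which lies in $W_j$ and has boundary in $W_{j-1}$, again by the Morse--Smale condition. This gives the third.
\end{proof}

For open $U\subset\tilde X$, let $S(U)$ be the singular complex over $\kappa$. Let $S^\pitchfork(U)$ be spanned by the smooth simplices all of whose open faces are transverse to the ascending manifolds of $v$, $-v$ and $v_0$. There are countably many of these manifolds, so the usual approximation argument shows that $S^\pitchfork(U)\subset S(U)$ is a quasi-isomorphism. For a transverse $j$-simplex $\sigma$, define
\[ \chi_u(\sigma)=\sum_{\mathrm{ind}\,p=j}\#\sigma^{-1}(\mathbf{A}^z(p))\;p,\]
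with points counted by sign.

\begin{lemma}\label{hl}
The map $\chi_u$ is a chain map from $S^\pitchfork(\tilde X)$ to the complex of $u$. For every $t$ it induces a quasi-isomorphism $S^\pitchfork(\tilde X)/S^\pitchfork(W_{-1})\to\mathbf{N}$.
\end{lemma}
\begin{proof}
A transverse $j$-simplex lies in $W_j$ and has boundary in $W_{j-1}$. Its class in $H_j(W_j,W_{j-1})$ is the part of $\chi_u(\sigma)$ above level $t$. So that part is finite, and by Lemma \ref{cell} it defines a chain map to $\mathbf{N}$. As $t$ is arbitrary, the first assertion follows.

Now filter the source by the $S^\pitchfork(W_j)$ and the target by the subcomplexes of degree at most $j$. These filtrations are finite and the map preserves them. On their quotients it induces the isomorphisms of Lemma \ref{cell}. The five lemma finishes the proof.
\end{proof}

Taking $u=\pi^*h_0$ and $t<\min h_0$, so that $W_{-1}=\varnothing$, shows that $\iota:=\chi_{\pi^*h_0}\co S^\pitchfork(\tilde X)\to\cC$ is a quasi-isomorphism.

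\begin{lemma}\label{latour}
On homology, $\chi_{\tilde f*}=\phi_{\up*}\iota_*$ and $\chi_{-\tilde f*}=\phi^\dn_*\iota_*$.
\end{lemma}
\begin{proof}
We prove the first identity; the second is proved in the same way. Representing classes by transverse cycles shows the following for each $u$. If $y\in H_j(W_j)$ maps to $h\in H_j(\tilde X)$, then the image of $y$ in $H_j(W_j,W_{j-1})=\mathbf{N}_j$ represents the image of $\chi_{u*}h$ in $H_j(\mathbf{N})$.

The descending manifolds of $v_0$ are the open cells of a CW structure on $\tilde X$ with cellular complex $\cC$ \cite[Theorems 3.8 and 3.9]{Qin}. Let $K_j$ be its $j$-skeleton. Given $h\in H_j(\tilde X)$, lift it to $y\in H_j(K_j)$, with cellular cycle $c\in\cC_j$. Each $K_i$ lies in the set $W_i$ of $\pi^*h_0$, so the observation gives $\iota_*h=[c]$.

By transversality, $\Psi(K_i)$ lies in the set $W_i$ of $\tilde f$, for any $t$. The induced map $H_j(K_j,K_{j-1})\to H_j(W_j,W_{j-1})$ is given by intersection numbers, so it is $\phi_\up$ modulo $\cC_\up^{\leq t}$. Since $\Psi_*h=h$, the observation applied to $\Psi_*y$ shows that $\chi_{\tilde f*}h-\phi_{\up*}[c]$ vanishes in $H_j(\cC_\up/\cC_\up^{\leq t})$. This holds for every $t$, so the class has spectral invariant $-\infty$ and is zero.
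\end{proof}

Let $U^{b}$ be the set $W_{-1}$ for $u=\tilde f$ and $t=b$, and let $U_{a}$ be the set $W_{-1}$ for $u=-\tilde f$ and $t=-a$. These are open neighborhoods of $\{\tilde f\leq b\}$ and $\{\tilde f\geq a\}$, and they grow as $b$ increases or $a$ decreases. The following is a form of the second deformation lemma of critical point theory \cite{Ch}.

\begin{lemma}\label{retract}
The set $U^b$ deformation retracts to $\{\tilde f\leq b\}$, and $U_a$ to $\{\tilde f\geq a\}$. If $a\leq b$, then $U_a\cap U^b$ deformation retracts to $\tilde f^{-1}([a,b])$.
\end{lemma}
\begin{proof}
Let $x\in U^b$ with $\tilde f(x)\geq b$. Its downward trajectory either reaches level $b$ or converges to a critical point at that level. For $b\leq c\leq\tilde f(x)$, let $R(x,c)$ be the point at level $c$ in the closure of this trajectory. By the implicit function theorem, $R$ is continuous wherever its value is a regular point.

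Suppose that $R(x,c)=p$ is critical, so that $c=b$, and let $B$ be a small closed ball about $p$. Crossing a shell around $p$ lowers $\tilde f$ by a definite amount. So there is an open neighborhood $B'$ of $p$ such that trajectories starting in $B'$ stay in $B$ as long as $\tilde f\geq b$. Choose a time $\tau\geq0$ at which the trajectory of $x$ is in $B'$, taking $\tau=0$ if $x=p$. For $(x',c')$ near $(x,b)$, the trajectory of $x'$ at time $\tau$ is in $B'$ and at level at least $c'$. Hence $R(x',c')\in B$, and $R$ is continuous everywhere.

The homotopy $R(x,(1-\sigma)\tilde f(x)+\sigma b)$, $0\leq\sigma\leq1$, extended by the identity on $\{\tilde f\leq b\}$, is the first retraction. The second is symmetric. When $a\leq b$, the two homotopies move disjoint sets of points and preserve $U_a\cap U^b$, so they combine to give the third.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{iso}]
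Put $a=-s\leq b=t$. By Lemma \ref{latour} we may apply Lemma \ref{quot} with $S=S^\pitchfork(\tilde X)$ and $\chi=(\chi_{-\tilde f},\chi_{\tilde f})$. Using Lemma \ref{hl} and then the inclusions $S^\pitchfork\subset S$, we find
\[ \mathbb{H}_k(\tilde f)_{s,t}\cong H_{k+1}\Cone\bigl(S(\tilde X)\to S(\tilde X)/S(U_a)\oplus S(\tilde X)/S(U^b)\bigr).\]
The map has kernel $S(U_a\cap U^b)$ and cokernel $S(\tilde X)/(S(U_a)+S(U^b))$. The open sets $U_a$ and $U^b$ cover $\tilde X$, so the cokernel is acyclic by the theorem on small chains. Therefore
\[ \mathbb{H}_k(\tilde f)_{s,t}\cong H_k(U_a\cap U^b)\cong H_k(\tilde f^{-1}([a,b])),\]
the last step by Lemma \ref{retract}. Each map used is induced by an inclusion, a projection, or a chain map that does not depend on $(s,t)$. So the isomorphism is natural.
\end{proof}

\begin{remark}\label{burghelea}
Lemmas \ref{hl}--\ref{retract} identify the image of $H_k(\{\tilde f\leq b\})$ in $H_k(\tilde X)$ with the kernel of $H_k(\cC)\to H_k(\cC_\up/\cC_\up^{\leq b})$, which is $\{\rho_\up\leq b\}$. The same holds for superlevel sets. So the function $\delta$ of $\cP_k$ is Burghelea's configuration $\delta^\omega_k$ as defined in \cite[Section 4]{B0}. Proposition \ref{exact} then settles the comparison raised in \cite[Remark 3.2]{U}. The configuration is a sub-multiset of the gaps, and it consists of all of them exactly when $\cP_k$ has a doubly-orthogonal basis.
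\end{remark}

\begin{ex}\label{genus2}
Let $X$ be the closed oriented surface of genus two, with standard generators $a_1,b_1,a_2,b_2$. Let $\xi(b_1)=\xi(b_2)=0$, and let $\xi(a_1),\xi(a_2)$ be rationally independent. Then $\Lambda=\kappa[x^{\pm1},y^{\pm1}]$. The standard cell structure, with vertex $o$ and two-cell $c$, lifts to give
\[ \partial a_1=(x-1)o,\quad\partial a_2=(y-1)o,\quad\partial b_i=0,\quad\partial c=(x-1)b_1+(y-1)b_2.\]
Thus $H_1(\tilde X)\cong\Lambda\oplus I$, where $I$ is the ideal $(x-1,y-1)$. This module is torsion-free of rank two, but it is not free, since it has dimension three modulo $I$. So $\cP_1$ has no doubly-orthogonal basis, for any Morse form in the class $\xi$. By Corollary \ref{blocks} and Theorem \ref{iso}, the persistence module $H_1(\tilde f^{-1}([a,b]))$ is not a direct sum of interval modules. Theorem \ref{decomp} therefore cannot be improved to an isomorphism, even on surfaces.

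Proposition \ref{exact} also gives $\sum_m\delta(m)<2$ here. With the defining formula read literally, this conflicts with the assertion in \cite[Theorem 4.1]{B0} and \cite[Theorem 1.1]{B1} that the sum equals the Novikov--Betti number. The count is restored on replacing $\delta(m)$ by the full jump $N(m-)-N(m+)$. For Morse forms on closed $\kappa$-oriented manifolds, the configurations so modified satisfy Poincar\'e duality by Theorem \ref{pd}.
\end{ex}

\end{document}
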